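\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Canonical cluster expansion]
{A short proof of the cluster expansion in the canonical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ classical particles in a periodic box with a stable, tempered and
regular pair potential. Pulvirenti and Tsagkarogiannis proved that at low density
the logarithm of the canonical partition function has an expansion which converges
uniformly in the volume and whose coefficients tend to Mayer's irreducible
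integrals. We give an elementary and self-contained proof of their theorem, for the
same coefficients and in a range of densities containing theirs. Convergence
follows from one induction on the number of particles. Neither a tree-graph
inequality nor a convergence theorem for polymer models is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The free energy of a dilute gas differs from that of the ideal gas by a power
series in the density, whose coefficients are sums over $2$-connected graphs. This
is Mayer's {\it virial expansion} \cite{MM}; for its convergence see \cite{LP},
\cite{G} and \cite{R}. The classical derivation passes through the grand canonical
ensemble and then eliminates the activity. Pulvirenti and Tsagkarogiannis
\cite{PT} showed that the canonical partition function can be expanded directly,
at finite $N$ and with bounds uniform in the volume.

Their proof writes the partition function as a gas of polymers, which are sets of
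particle labels. The polymer weights are estimated by a tree-graph inequality and
Cayley's formula, and the convergence theorem for abstract polymer models is
applied. The cluster series is then truncated, transferred to a second polymer
model and searched for cancellations. The later proofs known to us keep the polymer
gas (see the review \cite{T}). Morais and Procacci \cite{MP} combine the
Fern\'andez--Procacci criterion with Penrose's bound on the Mayer coefficients, and
identify the limit by counting Penrose trees and invoking a formula of Mayer. Scola
\cite{S} enlarges the range of densities by changing the polymer weights. In all
three papers convergence rests on two substantial quoted results, one on sums over
connected graphs and one on polymer models.

Here we need neither. We let particle $j$ be present with ``probability'' $z_j$, so
that the partition function becomes a polynomial in $z_1,\dots,z_N$. The
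coefficients of \cite{PT} are sums of Taylor coefficients of its logarithm, so we
measure a power series by the sum of the absolute values of its coefficients. We
show by induction that adding a particle multiplies the polynomial by a series at
distance at most $1/3$ from $1$ (Lemma~\ref{lem:ind}). This is the only estimate
needed for convergence. Exponential decay of the terms comes from applying it in
the same box with more particles. The limit of the coefficients is read off from
the series for $\log(1+x)$.

Several ingredients are classical. The identity behind the induction is a
Kirkwood--Salsburg equation, and such equations were used in the canonical ensemble
by Bogolyubov, Petrina and Khatset \cite{BPK} to study correlation functions. We
select the particle to be removed as in Ruelle \cite{R}. Inductive bounds on ratios
of partition functions are familiar from \cite{D} and \cite{BFP}. The estimates
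closest to ours are those of Jansen \cite{J}, who treats the infinite volume series
through recurrences for $2$-connected graphs and closes her induction with the same
numerical inequalities. The reason why only $2$-connected graphs survive, namely
factorization at a cut vertex and a count of powers of the volume, is already in
van Kampen's formal derivation \cite{vK} and in \cite[Section~5]{PT}; we only
shorten that argument. What appears to be new is the use of the variables $z_j$ and
of the coefficient norm. With them the Kirkwood--Salsburg equation controls the
exact finite volume expansion, with no combinatorics of graphs.

\section{The model and the result}\label{sec2}

Fix $\beta>0$ and an even measurable potential $V:\R^d\to\R\cup\{+\infty\}$. As in
\cite{PT} we make three assumptions. The potential is {\it stable}: for some
$B\geq0$ and all finite configurations,
\begin{equation}\label{stab}
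\sum_{1\leq i<j\leq k}V(q_i-q_j)\geq-Bk.
\end{equation}
It is {\it tempered}: with $f:=e^{-\beta V}-1$,
\[
C(\beta):=\int_{\R^d}|f(x)|\,dx<\infty.
\]
It is {\it regular}: there are $r_V>0$ and a decreasing $\psi:\R_+\to\R_+$ with
$\int_0^\infty\psi(s)s^{d-1}ds<\infty$ such that $V(x)\geq-\psi(|x|)$ for all $x$
and $V(x)\leq\psi(|x|)$ for $|x|\geq r_V$. We exclude the ideal gas, $C(\beta)=0$.

The box $\La:=(-\frac L2,\frac L2]^d$ is regarded as a torus, with the potential
$V^{per}(x):=\sum_{m\in\Z^d}V(x+mL)$. The {\it canonical partition function} is
\[
Z^{per}_{\beta,\La,N}:=\frac1{N!}\int_{\La^N}
e^{-\beta\sum_{i<j}V^{per}(q_i-q_j)}\,dq_1\cdots dq_N
=:\frac{|\La|^N}{N!}\,Z^{int}_N .
\]

We write $[k]:=\{1,\dots,k\}$. A {\it graph} $g$ is a finite set of edges $\{i,j\}$
between distinct positive integers, and $\supp g$ is the set of their endpoints.
Let $\BB_{n+1}$ be the set of graphs with support $[n+1]$ which are
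{\it $2$-connected}, that is, connected and still connected after the deletion of
any one vertex. A single edge is $2$-connected. Mayer's {\it irreducible
coefficients} are
\[
\beta_n:=\frac1{n!}\sum_{g\in\BB_{n+1}}\int_{(\R^d)^n}
\prod_{\{i,j\}\in g}f(q_i-q_j)\,dq_2\cdots dq_{n+1},\qquad q_1=0.
\]
Their finite volume counterparts $B_{\beta,\La}(n)$ are defined by the series
\eqref{defB} below. We set
\begin{equation}\label{defF}
\begin{split}
P_{N,|\La|}(n)&:=\frac{(N-1)\cdots(N-n)}{|\La|^n},\\
F_{N,\La}(n)&:=\frac1{n+1}P_{N,|\La|}(n)\,B_{\beta,\La}(n),
\end{split}
\end{equation}
where $F_{N,\La}(n)=0$ for $n\geq N$, since then $P_{N,|\La|}(n)=0$.

\begin{thm}\label{thm}
Let $\rho_0:=\big(7e^{2\beta B}C(\beta)\big)^{-1}$. There is $L_0=L_0(\beta,V)$
such that for $L\geq L_0$ the series defining $B_{\beta,\La}(n)$ converges
absolutely for all $n<\rho_0|\La|$. If moreover $0<\rho<\rho_0$ and
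$1\leq N\leq\rho|\La|$, then
\begin{equation}\label{expansion}
\frac1{|\La|}\log Z^{per}_{\beta,\La,N}
=\frac1{|\La|}\log\frac{|\La|^N}{N!}+\frac N{|\La|}\sum_{n\geq1}F_{N,\La}(n)
\end{equation}
and
\begin{equation}\label{decay}
|F_{N,\La}(n)|\leq\frac{\log(3/2)}{n+1}\Big(\frac\rho{\rho_0}\Big)^n,
\qquad n\geq1.
\end{equation}
For every $n\geq1$,
\begin{equation}\label{limit}
\lim_{L\to\infty,\ N/|\La|\to\rho}P_{N,|\La|}(n)=\rho^n
\qquad\text{and}\qquad
\lim_{L\to\infty}B_{\beta,\La}(n)=\beta_n.
\end{equation}
\end{thm}

This contains Theorem~2.1 of \cite{PT}. (We refer to the first arXiv version, where
the factor $1/|\La|$ in the ideal gas term is missing by a misprint.) The
coefficients are the same, by Remark~\ref{rem:same}. The hypothesis there is
$\rho\,e^{2\beta B+2+c}C(\beta)<1$ for some $c>0$. As $e^2>7$, it implies
$\rho/\rho_0<e^{-c}$, so \eqref{decay} gives $|F_{N,\La}(n)|\leq e^{-cn}$ with the
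same $c$. The box is taken large in \cite[Section~4]{PT} as well. For
$\rho\leq2L_0^{-d}$ this is no restriction: $2\leq N\leq\rho L^d$ forces
$L\geq L_0$, and the case $N=1$ is trivial.

By Stirling's formula and dominated convergence, the theorem yields the virial
expansion of the free energy for $0<\rho<\rho_0$:
\[
\lim_{L\to\infty,\ N/|\La|=\rho}-\frac1{|\La|}\log Z^{per}_{\beta,\La,N}
=\rho(\log\rho-1)-\sum_{n\geq1}\frac{\beta_n}{n+1}\rho^{n+1}.
\]

We define the coefficients in Section~\ref{sec3}, prove \eqref{expansion} and
\eqref{decay} in Section~\ref{sec4}, and prove \eqref{limit} in
Section~\ref{sec5}. Appendix~\ref{appA} contains the routine comparison of
$V^{per}$ with $V$. Appendix~\ref{appB}, which is not needed for the theorem, shows
that a small change in the induction gives a larger range of densities.

\section{Expansion of the canonical partition function}\label{sec3}

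Let $f_\La:=e^{-\beta V^{per}}-1$, a periodic function on $\R^d$, and put
$f_{ij}:=f_\La(q_i-q_j)$ and $C_\La:=\int_\La|f_\La(x)|\,dx$. The assumptions on $V$
are used only through the following lemma, proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem:per}
Let $L\geq2r_V$.
\begin{enumerate}
\item[(i)] The functions $f_\La$ are uniformly bounded. As $L\to\infty$ we have
$f_\La\to f$ pointwise and $\mathbf 1_\La f_\La\to f$ in $L^1(\R^d)$. In particular
$C_\La\to C(\beta)$.
\item[(ii)] There are numbers $u_\La\geq1$, tending to $e^{2\beta B}$, such that
every finite non-empty configuration $(q_j)_{j\in A}$ has a label $i\in A$ with
$0\leq\prod_{j\in A\setminus\{i\}}(1+f_{ij})\leq u_\La$.
\end{enumerate}
\end{lemma}

For a finite set $J$ of labels we write $q_J:=(q_j)_{j\in J}$ and
\[
d\mu_J:=\prod_{j\in J}\frac{dq_j}{|\La|},\qquad
E_J:=\prod_{\substack{i,j\in J\\ i<j}}(1+f_{ij}),\qquad
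z^J:=\prod_{j\in J}z_j,
\]
and similarly $(1-z)^J$. Integrals against $d\mu_J$ are over $\La^J$, and empty
products equal $1$. For a finite set $S$ of labels define the polynomial
\begin{equation}\label{defZ}
Z_S:=\sum_{J\subset S}z^J(1-z)^{S\setminus J}\int E_J\,d\mu_J .
\end{equation}
Its value at $z=(1,\dots,1)$ is $Z^{int}_{|S|}$. We expand the product $E_J$ and use
that $\sum_{J:\,U\subset J\subset S}z^J(1-z)^{S\setminus J}=z^U$. This gives
\begin{equation}\label{graphs}
Z_S=\sum_{g:\,\supp g\subset S}w(g)\,z^{\supp g},\qquad
w(g):=\int\prod_{\{i,j\}\in g}f_{ij}\,d\mu_{\supp g}.
\end{equation}
The constant term is $w(\emptyset)=1$, so $1/Z_S$ and
\[
\log Z_S=\sum_{\alpha:\,\supp\alpha\subset S}a_\alpha z^\alpha
\]
are well defined formal power series. Here $z^\alpha=\prod_jz_j^{\alpha_j}$ and
$\supp\alpha=\{j:\alpha_j>0\}$. Setting $z_i=0$ turns $Z_S$ into
$Z_{S\setminus\{i\}}$, so $a_\alpha$ does not depend on $S$. It is invariant under
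relabelling of the particles, and it vanishes when $|\supp\alpha|\leq1$, because
$Z_{\{i\}}=1$. For $n\geq1$ we define
\begin{equation}\label{defB}
B_{\beta,\La}(n):=\frac{|\La|^n}{n!}\sum_{\alpha:\,\supp\alpha=[n+1]}a_\alpha .
\end{equation}

\begin{remark}\label{rem:same}
These are the coefficients of \cite{PT}. There, a set $U$ of at least two labels has
weight $\zeta(U):=\sum w(g)$, summed over the connected graphs with support $U$. The
cluster series $\sum_Ic_I\zeta^I$ is the Taylor series, in the variables $\zeta(U)$,
of
\[
\log\sum_{\{U_1,\dots,U_k\}\text{ disjoint}}\zeta(U_1)\cdots\zeta(U_k).
\]
The coefficient $B_{\beta,\La}(n)$ is $|\La|^n/n!$ times the limit, as $M\to\infty$,
of the sum of the terms with $\bigcup_{I(U)>0}U=[n+1]$ and $\sum_UI(U)|U|\leq M$.
Now replace $\zeta(U)$ by $\zeta(U)z^U$. The argument of the logarithm becomes
\eqref{graphs}, and $\zeta^I$ acquires the factor $z^\alpha$ with
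$\alpha_j=\sum_{U\ni j}I(U)$. Hence the truncated sum of \cite{PT} is exactly the
part of \eqref{defB} with $\sum_j\alpha_j\leq M$.
\end{remark}

\section{Convergence of the expansion, proof of \eqref{expansion} and
\eqref{decay}}\label{sec4}

By Lemma~\ref{lem:per}, $2u_\La C_\La\rho_0\to2/7<\log(4/3)$. We choose
$L_0\geq2r_V$ such that
\begin{equation}\label{small}
e^{2u_\La C_\La\rho_0}\leq\frac43\qquad\text{for all }L\geq L_0.
\end{equation}
In this section $L\geq L_0$, and $N_0$ is the integer with
$N_0-1<\rho_0|\La|\leq N_0$.

For $A\subset S$ consider the analogue of \eqref{defZ} in which the particles of $A$
are present and held fixed:
\[
Z_S(q_A):=\sum_{J:\,A\subset J\subset S}z^J(1-z)^{S\setminus J}
\int E_J\,d\mu_{J\setminus A}.
\]
For $A=\emptyset$ this is $Z_S$. Let $i\in A$, and write $A':=A\setminus\{i\}$ and
$S':=S\setminus\{i\}$. For $J\supset A$,
\[
E_J=E_{J\setminus\{i\}}\prod_{j\in A'}(1+f_{ij})
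\sum_{T\subset J\setminus A}\ \prod_{j\in T}f_{ij}.
\]
Exchanging the finite sums over $J$ and $T$ gives the Kirkwood--Salsburg equation
\begin{equation}\label{KS}
Z_S(q_A)=z_i\prod_{j\in A'}(1+f_{ij})\sum_{T\subset S\setminus A}
\int\prod_{j\in T}f_{ij}\;Z_{S'}(q_{A'\cup T})\,d\mu_T .
\end{equation}
Separating the terms of \eqref{defZ} according to whether $i\in J$, we also have
$Z_S=(1-z_i)Z_{S'}+\int Z_S(q_{\{i\}})\,d\mu_{\{i\}}$. We insert \eqref{KS} with
$A=\{i\}$, where the term $T=\emptyset$ is $z_iZ_{S'}$, and obtain
\begin{equation}\label{KS0}
Z_S=Z_{S'}+z_i\sum_{\emptyset\neq T\subset S'}
\int\prod_{j\in T}f_{ij}\;Z_{S'}(q_T)\,d\mu_T\,d\mu_{\{i\}} .
\end{equation}

For a formal power series let
$\|\sum_\alpha c_\alpha z^\alpha\|:=\sum_\alpha|c_\alpha|$. Then $\|z_i\|=1$ and
$\|XY\|\leq\|X\|\,\|Y\|$, and the norm of a coefficientwise integral is at most the
integral of the norm. If $X$ has constant term $1$ and $\|X-1\|\leq1/3$, the
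geometric and logarithmic series give
\begin{equation}\label{series}
\|1/X\|\leq\frac32,\qquad\|\log X\|\leq\log\frac32 .
\end{equation}

\begin{lemma}\label{lem:ind}
Let $|S|\leq N_0$. For all $i\in S$, $A\subset S$ and $q_A\in\La^A$,
\[
\Big\|\frac{Z_S}{Z_{S\setminus\{i\}}}-1\Big\|\leq\frac13
\qquad\text{and}\qquad
\Big\|\frac{Z_S(q_A)}{Z_S}\Big\|\leq(2u_\La)^{|A|}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$. The second bound is trivial for $A=\emptyset$, which
settles the case $S=\emptyset$. Let $S\neq\emptyset$ and $x:=2u_\La C_\La/|\La|$.
Take any $i\in A\subset S$ and $T\subset S\setminus A$. The induction hypothesis for
$S'$ gives
\[
\Big\|\int\prod_{j\in T}f_{ij}\;\frac{Z_{S'}(q_{A'\cup T})}{Z_{S'}}\,d\mu_T\Big\|
\leq(2u_\La)^{|A|-1}x^{|T|}.
\]
Since $|S'|\leq\rho_0|\La|$, condition \eqref{small} gives
\[
\sum_{T\subset S'}x^{|T|}=(1+x)^{|S'|}\leq\frac43 .
\]
Dividing \eqref{KS0} by $Z_{S'}$ and using these two estimates with $A=\{i\}$, we
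get $\|Z_S/Z_{S'}-1\|\leq\frac43-1$. This is the first bound, for every $i\in S$.

Given $A\neq\emptyset$ and $q_A$, choose $i\in A$ by Lemma~\ref{lem:per}(ii). From
\eqref{series} and \eqref{KS},
\[
\Big\|\frac{Z_S(q_A)}{Z_S}\Big\|
\leq\Big\|\frac{Z_{S'}}{Z_S}\Big\|\,\Big\|\frac{Z_S(q_A)}{Z_{S'}}\Big\|
\leq\frac32\cdot u_\La(2u_\La)^{|A|-1}\cdot\frac43=(2u_\La)^{|A|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{expansion} and \eqref{decay}]
The series $\log(Z_S/Z_{S\setminus\{i\}})$ consists of the terms of $\log Z_S$ which
contain $z_i$. Thus Lemma~\ref{lem:ind} and \eqref{series} give, for each
$i\in[N_0]$,
\begin{equation}\label{l1}
\sum_{\alpha:\ i\in\supp\alpha\subset[N_0]}|a_\alpha|\leq\log\frac32 .
\end{equation}
In particular \eqref{defB} converges absolutely for $n<N_0$. For $N\leq N_0$ the
series $\log Z_{[N]}$ has finite norm, so the identity $\exp(\log Z_{[N]})=Z_{[N]}$
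may be evaluated at $z=(1,\dots,1)$. Grouping the $\alpha$ by their support, we find
\begin{equation}\label{newton}
\log Z^{int}_N=\sum_{n=1}^{N-1}\binom N{n+1}\frac{n!}{|\La|^n}B_{\beta,\La}(n)
=N\sum_{n\geq1}F_{N,\La}(n),
\end{equation}
which is \eqref{expansion}.

There are $\binom{N_0-1}n$ supports of size $n+1$ in \eqref{l1}, so
$P_{N_0,|\La|}(n)\,|B_{\beta,\La}(n)|\leq\log(3/2)$ for $n<N_0$. If
$n<N\leq\rho|\La|$, then
\begin{equation}\label{ratio}
\frac{P_{N,|\La|}(n)}{P_{N_0,|\La|}(n)}=\prod_{j=1}^n\frac{N-j}{N_0-j}
\leq\Big(\frac N{N_0}\Big)^n\leq\Big(\frac\rho{\rho_0}\Big)^n ,
\end{equation}
and \eqref{decay} follows.
\end{proof}

\section{The thermodynamic limit, proof of \eqref{limit}}\label{sec5}

The limit of $P_{N,|\La|}(n)$ is immediate from \eqref{defF}. For $B_{\beta,\La}(n)$
we need two standard properties of the weights.

\begin{lemma}\label{lem:w}
{\rm(i)} If $|\supp g\cap\supp h|\leq1$, then $w(g\cup h)=w(g)w(h)$.

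{\rm(ii)} If $g$ is connected with support $[k]$, then
\[
\lim_{L\to\infty}|\La|^{k-1}w(g)=\int_{(\R^d)^{k-1}}
\prod_{\{i,j\}\in g}f(q_i-q_j)\,dq_2\cdots dq_k,\qquad q_1=0,
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
By translation invariance on the torus, $w(g)$ is unchanged if one coordinate is
held fixed instead of being integrated. Fixing the common vertex, if there is one,
gives (i). For (ii), fix $q_1=0$ and take as new variables the differences $y_e$
along the edges $e$ of a spanning tree of $g$. This preserves Lebesgue measure, both
on the torus and on $\R^d$. Then $|\La|^{k-1}w(g)$ is the integral over
$(\R^d)^{k-1}$ of $\prod_e(\mathbf 1_\La f_\La)(y_e)$ times the factors of the other
edges. By Lemma~\ref{lem:per}(i) the first product converges in $L^1$ to
$\prod_ef(y_e)$, while the other factors converge boundedly and pointwise.
\end{proof}

Fix $n$. From now on all graphs have support in $[n+1]$, and $G$ denotes their
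number. Let $r(g):=\sum_h(|\supp h|-1)$, summed over the connected components $h$ of
$g$. For $g\neq\emptyset$ we have $r(g)\geq1$ and, by Lemma~\ref{lem:w},
\begin{equation}\label{order}
|w(g)|\leq K|\La|^{-r(g)}
\end{equation}
for large $L$, with $K\geq1$ independent of $L$. Take $L$ so large that also
$|\La|\geq2KG$. Then $\sum_{g\neq\emptyset}|w(g)|\leq1/2$, so inserting
\eqref{graphs} into the series for $\log(1+x)$ produces an absolutely convergent sum.
Keeping the terms which contain all of $z_1,\dots,z_{n+1}$, we get
\begin{equation}\label{BPhi}
B_{\beta,\La}(n)=\frac{|\La|^n}{n!}\sum_{g:\,\supp g=[n+1]}\Phi(g),
\end{equation}
where
\[
\Phi(g):=\sum_{m\geq1}\frac{(-1)^{m-1}}m
\sum_{\substack{g_1,\dots,g_m\neq\emptyset\\ g_1\cup\dots\cup g_m=g}}
w(g_1)\cdots w(g_m).
\]

\begin{lemma}\label{lem:Phi}
Let $\supp g=[n+1]$. If $g\notin\BB_{n+1}$, then $\Phi(g)=0$. If $g\in\BB_{n+1}$,
then $\Phi(g)=w(g)+O(|\La|^{-n-1})$.
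\end{lemma}

\begin{proof}
A graph is disconnected or has a cut vertex exactly when it is the union of two
non-empty graphs with at most one common vertex.

Suppose that $g=g'\cup g''$ is such a union. Attach a variable $t_e$ to each edge
and let $W_g:=\sum_{h\subset g}w(h)\prod_{e\in h}t_e$. Then $\Phi(g)$ is the sum of
the coefficients of those monomials of $\log W_g$ which contain every $t_e$,
$e\in g$. By Lemma~\ref{lem:w}(i), $\log W_g=\log W_{g'}+\log W_{g''}$. There are
therefore no such monomials, and $\Phi(g)=0$.

Now let $g\in\BB_{n+1}$. The term $m=1$ of $\Phi(g)$ is $w(g)$. In a term with
$m\geq2$, list the components of $g_1,\dots,g_m$, with repetitions, as
$h_1,\dots,h_p$, and let $d_v$ be the number of indices $l$ with $v\in\supp h_l$.
Since $p\geq2$ and $g$ is $2$-connected, each $h_l$ shares at least two vertices
with the union of the others. At these vertices $d_v\geq2$, and so
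\[
n+1=\sum_{l=1}^p\ \sum_{v\in\supp h_l}\frac1{d_v}
\leq\sum_{l=1}^p\big(|\supp h_l|-1\big)=\sum_{j=1}^mr(g_j).
\]
The right hand side is also at least $m$. By \eqref{order}, the terms with $m\geq2$
contribute at most
$\sum_{m\geq2}(KG)^m|\La|^{-\max(m,\,n+1)}=O(|\La|^{-n-1})$.
\end{proof}

\begin{proof}[Proof of \eqref{limit}]
By \eqref{BPhi} and Lemma~\ref{lem:Phi},
\[
B_{\beta,\La}(n)=\frac{|\La|^n}{n!}\sum_{g\in\BB_{n+1}}w(g)+O(|\La|^{-1}),
\]
which tends to $\beta_n$ by Lemma~\ref{lem:w}(ii). This completes the proof of
Theorem~\ref{thm}.
\end{proof}

\appendix

\section{The periodic potential, proof of Lemma~\ref{lem:per}}\label{appA}

If $x\in\La$ and $m\in\Z^d\setminus\{0\}$, then
$|x+mL|\geq|m|_\infty L/2\geq r_V$. At most $c_dk^{d-1}$ points $m$ have
$|m|_\infty=k$, where $c_d$ depends only on $d$. By regularity,
\[
\sum_{m\neq0}|V(x+mL)|\leq c_d\sum_{k\geq1}k^{d-1}\psi\Big(\frac{kL}2\Big)
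\leq c_d\Big(\frac4L\Big)^d\int_{L/4}^\infty\psi(s)s^{d-1}ds=:\eps_L .
\]
In the second step the $k$-th term is compared with the integral over
$[\frac{kL}2-\frac L4,\frac{kL}2]$. Note that $\eps_L$ decreases with $L$ and that
$|\La|\,\eps_L\to0$.

(i) Stability for two particles gives $0\leq1+f\leq e^{2\beta B}$. Hence
\[
\sup_{x\in\La}|f_\La(x)-f(x)|\leq e^{2\beta B}(e^{\beta\eps_L}-1)=o(|\La|^{-1}).
\]
Since $f$ is bounded and integrable and $f_\La$ is periodic, all the claims follow.

(ii) Put $u_\La:=e^{\beta(2B+\eps_L)}$ and let $q_1,\dots,q_k$ be given. If some
$V^{per}(q_i-q_j)$ with $i\neq j$ is infinite, the product for that $i$ vanishes.
Otherwise apply \eqref{stab} to the $kR^d$ points $q_j+mL$, $m\in[R]^d$, and divide
by $R^d$. A given vector of $\Z^d$ equals $m-m'$ for at most $R^d$ pairs
$m,m'\in[R]^d$, and for $(1-o(1))R^d$ pairs as $R\to\infty$. By dominated
convergence,
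\[
\sum_{i<j}V^{per}(q_i-q_j)+\frac k2\sum_{m\neq0}V(mL)\geq-Bk .
\]
Thus $\sum_i\sum_{j\neq i}V^{per}(q_i-q_j)\geq-(2B+\eps_L)k$, and for some $i$ the
inner sum is at least $-(2B+\eps_L)$.\qed

\section{A larger range of densities}\label{appB}

Binomial inversion of \eqref{newton}, with $Z^{int}_0=Z^{int}_1=1$, gives the closed
formula
\begin{equation}\label{closed}
B_{\beta,\La}(n)=\frac{|\La|^n}{n!}\sum_{k=0}^{n+1}(-1)^{n+1-k}\binom{n+1}k
\log Z^{int}_k
\end{equation}
for $L\geq L_0$ and $n<N_0$. We take it as the definition for larger $n$, whenever
the logarithms are finite. This does not affect \eqref{limit}.

\begin{prop}
Let
\begin{equation}\label{groe}
0<\rho<\rho_1<\frac1{C(\beta)}\,\max_{s>0}\frac s{(1+e^{2\beta B})e^s-1}.
\end{equation}
For $L$ large enough, depending on $\beta$, $V$ and $\rho_1$, and for
$1\leq N\leq\rho|\La|$, the expansion \eqref{expansion} holds with
$|F_{N,\La}(n)|\leq\frac{\log2}{n+1}(\rho/\rho_1)^n$.
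\end{prop}

\begin{proof}
Let $s$ attain the maximum, and put $\kappa:=(1+u_\La)e^s-1$ and
$\theta:=(e^s-1)/\kappa<1/2$. For large $L$ we have $\kappa C_\La\rho_1\leq s$. Let
$N_1:=\lceil\rho_1|\La|\rceil$ and restrict $z$ to $\{0,1\}^{N_1}$. Every function on
this cube is uniquely of the form $\sum_Jc_Jz^J$, and the norm $\sum_J|c_J|$ is
submultiplicative because $z^Jz^{J'}=z^{J\cup J'}$. In this algebra we claim that,
for $S\subset[N_1]$, the function $Z_S$ is invertible and
\[
\Big\|\frac{Z_S}{Z_{S\setminus\{i\}}}-1\Big\|\leq\theta\quad(i\in S),\qquad
\Big\|\frac{Z_S(q_A)}{Z_S}\Big\|\leq\kappa^{|A|-1}\quad(\emptyset\neq A\subset S).
\]
We repeat the induction of Lemma~\ref{lem:ind} with $x:=\kappa C_\La/|\La|$, so that
$\sum_{T\subset S'}x^{|T|}\leq e^s$. The first bound follows from \eqref{KS0}, and
it makes $Z_S$ invertible. For $|A|\geq2$, equation \eqref{KS} bounds the second
norm by $(1-\theta)^{-1}u_\La\kappa^{|A|-2}e^s=\kappa^{|A|-1}$. For $A=\{i\}$,
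translation invariance gives $Z_S(q_{\{i\}})=z_iZ_S$ on the cube, so the norm is $1$.
This proves the claim.

At the indicator of a set $J$ the function $Z_{[N_1]}$ equals $Z^{int}_{|J|}$, which
is therefore positive. By inclusion--exclusion, the coefficient of $z^J$ in
$\log Z_{[N_1]}$, for $|J|=n+1$, is the sum in \eqref{closed}. This gives
\eqref{newton} for $N\leq N_1$. Finally,
$\|\log(Z_{[N_1]}/Z_{[N_1-1]})\|\leq\log2$ implies
$P_{N_1,|\La|}(n)\,|B_{\beta,\La}(n)|\leq\log2$, and we conclude as in \eqref{ratio}.
\end{proof}

The right hand side of \eqref{groe} is Groeneveld's bound for the radius of
convergence of the infinite volume virial series \cite{G}, in the form given in
\cite[Section~2]{J}, where the weight $\kappa^{|A|-1}$ is also used. For $V\geq0$ it
is about $0.2319/C(\beta)$. The values obtained in the canonical ensemble in
\cite{MP} and, for hard spheres, in \cite{S} are about $0.1448/C(\beta)$ and
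$0.1794/C(\beta)$. We claim no improvement on \cite{S} for attractive potentials.

\end{document}
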